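\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\Coh}{\mathrm{H}}
\newcommand{\Tan}{\mathrm{T}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Par}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\baselineskip=15pt

\title[Very stable bundles and the residue theorem]{Isomonodromic deformations, very stable
bundles and the residue theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Biswas, Heu and Hurtubise proved that a general isomonodromic deformation of an irreducible
logarithmic connection of rank two has a very stable underlying vector bundle. We deduce this
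from the residue theorem. If a nonzero nilpotent Higgs field persisted along the deformation,
an eigenvalue of its derivative would be a meromorphic $1$-form with exactly one pole, and this
pole would be simple.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $X$ be a compact connected Riemann surface of genus $g$, with canonical bundle $\K_X$, and
consider a holomorphic vector bundle $E$ of rank two on it. The elements $\theta$ of
$\Coh^0(X,\,\End(E)\otimes \K_X)$ are called \emph{Higgs fields}, and those with $\theta^2=0$
are called \emph{nilpotent}. Following Laumon \cite{La}, we say that $E$ is \emph{very stable}
if zero is its only nilpotent Higgs field. For a line subbundle $L\subset E$, every section of
$\mathrm{Hom}(E/L,\,L)\otimes\K_X$ is a nilpotent Higgs field. By Riemann--Roch, a very stable
bundle is therefore \emph{maximally stable}: $\deg(E)-2\deg(L)\geq g-1$ for all $L$.

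Now let $D\subset X$ consist of $n\geq 0$ distinct points, with $3g-3+n>0$, and let $\delta$
be a logarithmic connection on $E$ with poles in $D$. Denote by
$$
\pi\,:\,(\cX,\,\cD)\,\longrightarrow\,\Par\,=\,\mathrm{Teich}_{g,n}
$$
the universal pointed curve over Teichm\"uller space, and identify $(X,\,D)$ with the fiber
over a point $t_0$. The pair $(E,\,\delta)$ extends to a vector bundle $\cE$ on $\cX$ with a
flat logarithmic connection $\nabla$ having poles in $\cD$. This extension is the
\emph{universal isomonodromic deformation} of $(X,\,D,\,E,\,\delta)$; see \cite{He2} and
\cite[Section 4.2]{BHH3}. We write $(X_t,\,D_t,\,E_t,\,\delta_t)$ for its restriction over
$t\in\Par$, and set
$$
\Par^{nil}\,:=\,\{t\in\Par~\mid~E_t\text{ has a nonzero nilpotent Higgs field}\}\,.
$$
When $\delta$ is irreducible, Heu showed that $E_t$ is maximally stable for general $t$
\cite{He1}. Our purpose is to give a short proof of the following stronger statement, which
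for $g\geq 2$ is the main theorem of Biswas, Heu and Hurtubise \cite[Theorem 1.2]{BHH2}.

\begin{theorem}\label{main}
Assume that the rank two logarithmic connection $\delta$ is irreducible. Then $\Par^{nil}$ is
a proper closed analytic subset of $\Par$. Thus $E_t$ is very stable for general $t\in\Par$.
\end{theorem}

The proof in \cite{BHH2} first reduces to stable bundles by Heu's theorem. It then describes
the infinitesimal deformations of a pointed curve with a nilpotent Higgs bundle as the
hypercohomology of a complex built from the Atiyah bundle. Comparison with the description of
isomonodromy in \cite{BHH1} gives an obstruction map, which is nonzero by Serre duality. The
parabolic version in \cite{BHH3} follows the same method.

Here we just differentiate the equation $\theta^2=0$. The resulting identity
$\theta\dot\theta+\dot\theta\theta=0$ shows that $\dot\theta$ preserves the line bundle
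$L=\ker\theta$, so it acts on $L$ by a $1$-form. If the derivative is taken along a Schiffer
variation at a point $p$, this $1$-form has at most a simple pole at $p$ and no other pole.
Its residue must vanish, and the vanishing for all $p$ says that the connection preserves $L$.
No Atiyah bundles, moduli of bundles or deformation theory of Higgs bundles are needed. Heu's
theorem is not used either, so the maximal stability of the general $E_t$ becomes a consequence.

Two ideas are retained from \cite{BHH2}: choosing the nilpotent Higgs fields holomorphically
in $t$, and applying irreducibility to their kernel. Our residue is, up to a constant, the
Serre pairing of $\theta$ with the obstruction of \cite{BHH2} in one particular direction. The
simplification comes from Proposition \ref{eigen}, which exhibits a global $1$-form having
this residue. Schiffer variations are classical \cite{SS}, and first order arguments of a
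similar kind were used for pencils on a general curve by Arbarello and Cornalba \cite{AC1}.

\section{Isomonodromic deformations}

We need two standard properties of the family $(\cX,\,\cD,\,\cE,\,\nabla)$.

\subsection{Logarithmic connections}

Let $\Tan\cX(-\log\cD)$ be the vector bundle whose sections are the vector fields on $\cX$
tangent to $\cD$. That $\nabla$ is logarithmic means that $\nabla=\mathrm{d}+\Omega$ in a local
frame of $\cE$, where the entries of the matrix $\Omega$ are holomorphic sections of the dual
of $\Tan\cX(-\log\cD)$. For $t\in\Par$, put
$$
\cV_t\,:=\,\Tan\cX(-\log\cD)\vert_{X_t}\,.
$$
If $A$ is a local holomorphic endomorphism of $\cE$ and $v$ is a local holomorphic section of
$\cV_t$, then
$$
\nabla_vA\,=\,\mathrm{d}A(v)+[\Omega(v),\,A]
$$
is a local endomorphism of $E_t$, independent of the frame and holomorphic even at the points
of $D_t$. It is $\mathcal{O}_{X_t}$-linear in $v$ and satisfies the Leibniz rule in $A$.

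The connection $\delta_t$ is \emph{irreducible} if it preserves no line subbundle of $E_t$.

\begin{lemma}\label{irr}
If $\delta$ is irreducible, then so is $\delta_t$ for every $t\in\Par$.
\end{lemma}

\begin{proof}
All the $\delta_t$ have the same monodromy, so it suffices to see that $\delta_t$ preserves a
line subbundle exactly when its monodromy preserves a line. One direction is clear. Conversely,
an invariant line gives a preserved line subbundle over $X_t\setminus D_t$. In a coordinate $z$
centered at a point of $D_t$, it is generated by a single-valued section $z^as$, where
$a\in\mathbb{C}$ and $s$ is a multivalued flat section. Flat sections have moderate growth at
a logarithmic pole \cite[II.1]{De}. Hence $z^as$ is meromorphic, and the subbundle extends
across $D_t$. The extension is preserved by continuity.
\end{proof}

\subsection{Infinitesimal deformations of the pointed curve}

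The differential of $\pi$ gives an exact sequence of vector bundles on $X_t$,
\begin{equation}\label{ks}
0\,\longrightarrow\,\Tan X_t(-D_t)\,\longrightarrow\,\cV_t\,\longrightarrow\,
\Tan_t\Par\otimes\mathcal{O}_{X_t}\,\longrightarrow\,0\,.
\end{equation}
Its connecting homomorphism $\Tan_t\Par\longrightarrow\Coh^1(X_t,\,\Tan X_t(-D_t))$ is the
Kodaira--Spencer map, which is an isomorphism for the universal curve over Teichm\"uller space
(see \cite{AC2}). The next lemma realizes the Schiffer variation at $p$ inside this family.

\begin{lemma}\label{schiffer}
Let $\Delta\subset X_t\setminus D_t$ be a disc with a coordinate $z$ centered at $p$. There are
holomorphic sections $v$ of $\cV_t$ over $X_t\setminus\{p\}$ and $w$ of $\cV_t$ over $\Delta$
such that
$$
v\,=\,z^{-1}\partial_z+w\qquad\text{on }\Delta\setminus\{p\}\,.
$$
\end{lemma}

\begin{proof}
Since the connecting homomorphism of \eqref{ks} is surjective, the map
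$\Coh^1(X_t,\,\Tan X_t(-D_t))\longrightarrow\Coh^1(X_t,\,\cV_t)$ is zero. So the \v{C}ech
cocycle $z^{-1}\partial_z$ for the covering $\{X_t\setminus\{p\},\,\Delta\}$ is a coboundary
in $\cV_t$.
\end{proof}

\section{Nilpotent Higgs fields on a family of curves}

Let $\K_\pi$ be the relative canonical bundle of $\pi$. By a \emph{nilpotent family} over a
nonempty open set $U\subset\Par$ we mean a holomorphic section $\Theta$ of
$\End(\cE)\otimes\K_\pi$ over $\pi^{-1}(U)$ such that $\Theta^2=0$ and $\Theta$ does not vanish
identically on any fiber.

\subsection{Existence of a holomorphic family}

The following routine lemma does not involve the connection. It uses two standard theorems
\cite[Chapter 10]{GR}. By Grauert's theorem, if a vector bundle on a family of compact Riemann
surfaces has $\Coh^1=0$ on one fiber, then near that fiber it has holomorphic sections which
restrict to a basis of $\Coh^0$ on each fiber. By Remmert's theorem, proper holomorphic maps
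send closed analytic subsets to closed analytic subsets.

\begin{lemma}\label{family}
The subset $\Par^{nil}\subset\Par$ is closed analytic. If $\Par^{nil}=\Par$, then there is a
nilpotent family over some nonempty open subset of $\Par$.
\end{lemma}

\begin{proof}
Over a small ball $U$ around any given point of $\Par$, choose a chart
$U\times\{|z|<1\}\subset\cX$ on which $\cE$ is trivial, and let $S$ be the section $\{z=0\}$.
For $m$ large, Grauert's theorem applies to $\End(\cE)\otimes\K_\pi(mS)$. After shrinking $U$,
we get sections $\Theta_0,\dots,\Theta_N$ of this bundle over $\pi^{-1}(U)$ which restrict to
a basis of $\Coh^0$ on each fiber. For $c\in\mathbb{C}^{N+1}$, expand
$$
\sum_i c_i\Theta_i\,=\,\sum_{k\geq -m}A_k(t,c)\,z^k\,\mathrm{d}z\,.
$$
The matrices $A_k$ are holomorphic in $t$ and linear in $c$. As $X_t$ is connected, this
section restricts to a nilpotent Higgs field on $E_t$ if and only if
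$$
A_k(t,c)=0\ \text{ for all }k<0\,,\qquad
\sum_{j+k=l}A_j(t,c)A_k(t,c)=0\ \text{ for all }l\,.
$$
These equations define a closed analytic subset $Z\subset U\times\mathbb{P}^N$. Its projection
to $U$ is $\Par^{nil}\cap U$, which is thus closed analytic by Remmert's theorem.

Suppose that the projection is onto $U$. Like any analytic set, $Z$ is a countable union of
complex submanifolds. By Sard's theorem, the projection restricted to one of them is a
submersion at some point. So it has a holomorphic section $t\longmapsto(t,\,[c(t)])$ over a
smaller ball, with $c(t)\neq0$ holomorphic in $t$. Take $\Theta=\sum_i c_i(t)\Theta_i$.
\end{proof}

\subsection{The derivative of a nilpotent Higgs field}

Let $\Theta$ be a nilpotent family over $U$. Fix $t\in U$, put $\theta=\Theta\vert_{X_t}$, and
let $L$ be the kernel of the sheaf homomorphism
$\theta:E_t\longrightarrow E_t\otimes\K_{X_t}$. The image of $\theta$ is torsion-free of rank
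one, so $L$ is a line subbundle of $E_t$.

\begin{proposition}\label{eigen}
There is an $\mathcal{O}_{X_t}$-linear homomorphism $\Phi:\cV_t\longrightarrow\K_{X_t}$ such
that
\begin{equation}\label{vert}
s\otimes\Phi(\xi)\,=\,-\theta(\nabla_\xi s)
\end{equation}
for all local sections $s$ of $L$ and $\xi$ of $\Tan X_t(-D_t)$.
\end{proposition}

\begin{proof}
Locally on $\cX$, write $\Theta=A\otimes\eta$, where $\eta$ generates $\K_\pi$, and let $s$ be
a local generator of $L$. For a local section $v$ of $\cV_t$, differentiating $A^2=0$ gives
$$
A\,(\nabla_vA)+(\nabla_vA)\,A\,=\,0\,.
$$
Apply this to $s$. Since $As=0$, we find that $(\nabla_vA)s$ is a section of $L$. Thus
$(\nabla_vA)s=\lambda s$ for a holomorphic function $\lambda$, which is independent of $s$ and
$\mathcal{O}_{X_t}$-linear in $v$. Define
$$
\Phi(v)\,:=\,\lambda\,\eta\vert_{X_t}\,.
$$
If $(A,\,\eta)$ is replaced by $(fA,\,\eta/f)$, then $\lambda$ is replaced by $f\lambda$,
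because
$$
(\nabla_v(fA))s\,=\,f\,(\nabla_vA)s+\mathrm{d}f(v)\,As\,=\,f\lambda s\,.
$$
So $\Phi$ is globally defined. Finally, a section $\xi$ of $\Tan X_t(-D_t)$ is tangent to
$X_t$, so we may differentiate $As=0$ along it. This gives
$(\nabla_\xi A)s=-A(\nabla_\xi s)$, which is \eqref{vert}.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}
By Lemma \ref{family}, the subset $\Par^{nil}$ is closed analytic. Suppose that it is all of
$\Par$. The same lemma then provides a nilpotent family $\Theta$. Take $t$, $\theta$, $L$ and
$\Phi$ as in Proposition \ref{eigen}.

Let $p$ be any point of $X_t\setminus D_t$, and take $z$, $v$ and $w$ as in Lemma
\ref{schiffer}. The $1$-form $\Phi(v)$ is holomorphic on $X_t\setminus\{p\}$, and near $p$ we
have
$$
\Phi(v)\,=\,z^{-1}\Phi(\partial_z)+\Phi(w)
$$
with $\Phi(\partial_z)$ and $\Phi(w)$ holomorphic. By the residue theorem, $\Phi(\partial_z)$
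vanishes at $p$.

Since $p$ was arbitrary, $\Phi$ vanishes on $\Tan X_t(-D_t)$. By \eqref{vert}, the section
$\nabla_\xi s$ then lies in $\ker\theta=L$ for all local sections $s$ of $L$ and $\xi$ of
$\Tan X_t(-D_t)$. So $\delta_t$ preserves $L$, contradicting Lemma \ref{irr}. Hence
$\Par^{nil}\neq\Par$, and as $\Par$ is connected, $\Par^{nil}$ is nowhere dense.
\end{proof}

The rank two hypothesis ensures that a nonzero nilpotent Higgs field has square zero and that
its kernel is a line bundle. Some restriction on the rank is necessary. For $g\geq2$, very
stable bundles of any rank are stable \cite[Proposition 3.5]{La}, whereas Landesman and Litt
found irreducible connections whose nearby isomonodromic deformations are never semistable
\cite[Corollary 1.3.3]{LL}.

\end{document}
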